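\documentclass[12pt,a4paper,reqno]{amsart}

\title{Inseparable extensions and Hopf--Galois structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\textup{id}}
\newcommand{\ot}{\otimes}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fm}{\mathfrak{m}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We study the existence of Hopf--Galois structures on finite field extensions in characteristic $p$. We show that a purely inseparable extension need not have one, and that all finite purely inseparable extensions of a field $K$ have one precisely when $[K:K^p]\le p^2$. We also find all the numerical types for which every extension is Hopf--Galois, carrying over to inseparable extensions the result of Greither and Pareigis on degree at most four. Among the examples are extensions of smallest possible degree with no Hopf--Galois structure: $3p$ in the inseparable case, and $p^3$ (or $16$, if $p=2$) in the purely inseparable case.
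\end{abstract}

\maketitle
\tableofcontents
\parskip = .75 ex

\section{Introduction}

A purely inseparable field extension has no automorphisms other than the identity, and classical Galois theory does not see it. It was with such extensions in mind that Chase and Sweedler \cite{CS69} introduced Hopf--Galois extensions. In these the Galois group is replaced by a Hopf algebra or, geometrically, by a finite group scheme acting simply transitively. For separable extensions, Greither and Pareigis \cite{GP87} reduced the existence of such a structure to finite group theory. In particular, all separable extensions of degree $n$ are Hopf--Galois if and only if $n\le 4$ (see \cite{CRV} for a review). This leaves a basic question on the inseparable side. Is every finite purely inseparable extension, and hence every finite normal extension, Hopf--Galois?

The answer is positive for the modular extensions of Sweedler \cite{Sw68}, which are the tensor products of simple ones. These are torsors by the work of Chase \cite{Ch76}. Koch \cite{Ko14} constructed many Hopf--Galois structures on simple extensions and raised the problem of an inseparable counterpart of the theory of Greither and Pareigis. The survey of Childs \cite{Chi} asks how purely inseparable extensions and Hopf--Galois extensions are related. The Galois correspondences of Jacobson \cite{Ja44} and of Brantner and Waldron \cite{BW} use Lie algebroids and do not produce a group scheme. Failure of modularity is no obstruction, since the standard non-modular extension is a torsor (Example \ref{exa:add}). We know of no earlier example of a purely inseparable extension without Hopf--Galois structures.

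In this paper we answer the question in the negative, and we determine both the numerical types and the ground fields for which the answer is positive. An inseparable extension has a separable degree $n$ and a sequence of exponents $e_1\ge\dots\ge e_r$. We prove that all extensions with given invariants are Hopf--Galois in only two situations: when $n\le 2$ and the exponents are equal, and when $n=1$, $p=2$ and the exponents are $(e+1,e,\dots,e)$. For a fixed field $K$ the answer depends only on the degree of imperfection $\nu$, defined by $[K:K^p]=p^\nu$: all finite normal extensions of $K$ are Hopf--Galois if and only if $\nu\le 2$. Thus purely inseparable covers of curves and surfaces over a perfect field are always generically torsors, while every variety of higher dimension has one which is not. We do not give a criterion that decides the property for each single extension, nor do we count the structures when they exist.

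The Hopf algebra is not given in advance, so the obstructions have to be read off from the field. We use the ternary operation which every torsor carries, in the algebraic form studied by Grunspan \cite{Gr03} and Schauenburg \cite{Sc03}. With its help, a derivation of $K$ cuts out a coset inside any torsor. As a consequence, the number of differentially independent coefficients in the equations of a Hopf--Galois extension grows at most linearly with the exponents. For a general extension it grows exponentially: it is then the number that Reichstein and Shukla \cite{RS19} identified as the essential dimension. Over fields with $\nu=3$ we use a finer argument of higher order. It is an analogue of the classical fact that the geodesics of a connection on a surface obey an equation which is cubic in the slope.

In \S\ref{s2} we recall what we need on Hopf--Galois extensions and on the equations of an inseparable extension. In \S\ref{s3} we define the differential rank, bound it for Hopf--Galois extensions, and work out the first examples. The classification of types is in \S\ref{s4}, and that of ground fields is in \S\ref{s5}. Appendix \ref{app} contains the separable case.

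\section{Preliminaries on field extensions}\label{s2}

We fix here the notation and collect some known facts. Throughout, $K$ is a field of characteristic $p>0$ with algebraic closure $k$, and unadorned tensor products are over $K$. We denote by $L/K$ a finite extension, by $S$ the separable closure of $K$ in $L$, and we put $n=[S:K]$.

\subsection{Hopf--Galois extensions and torsors}

\begin{defi}
The extension $L/K$ is \textup{Hopf--Galois} if $L$ is a right comodule algebra over a finite-dimensional Hopf algebra $H$, with coaction $\delta(l)=l_{(0)}\ot l_{(1)}$, in such a way that the canonical map
$$
\chi: L\ot L\to L\ot H, \qquad l'\ot l\mapsto l'\,l_{(0)}\ot l_{(1)},
$$
is bijective.
\end{defi}

Since $L$ is commutative, $\chi$ is an algebra isomorphism, and so $H$ is commutative. The definition then says that $X=\Spec L$ is a right torsor under the finite group scheme $G=\Spec H$. We do not assume that $G$ is commutative. The dual of $H$ is the cocommutative Hopf algebra that acts on $L$ in \cite{CS69}.

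With the translation map $\tau(h)=\chi^{-1}(1\ot h)$ one forms the algebra map
\begin{equation}\label{mu}
\mu=(\id\ot\tau)\circ\delta : L\to L\ot L\ot L, \qquad \mu(l)=l^{[1]}\ot l^{[2]}\ot l^{[3]},
\end{equation}
where a sum is understood (see \cite{Gr03, Sc03}). On points with values in a commutative $K$-algebra it reads
\begin{equation}\label{mupts}
\mu(P_1,P_2,P_3)=P_1\, g , \qquad \text{where $g$ is determined by } P_2\, g=P_3 .
\end{equation}
In particular $\mu(P,P,P')=P'=\mu(P',P,P)$, that is
\begin{equation}\label{malcev}
l^{[1]}l^{[2]}\ot l^{[3]}=1\ot l, \qquad l^{[1]}\ot l^{[2]}l^{[3]}=l\ot 1 .
\end{equation}

Fix a point $\iota\in X(k)$. The map $g\mapsto \iota g$ identifies $G_k$ with $X_k$. This makes $\Lambda=k\ot L$ a Hopf algebra over $k$. Its counit $\varepsilon$ is evaluation at $\iota$, and by \eqref{mupts} its coproduct is
\begin{equation}\label{copro}
\Delta=(\id\ot\varepsilon\ot\id)\circ\mu .
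\end{equation}
The finite group $G(k)$ has order $n$.

Most of our positive results come from the following elementary observation.

\begin{lem}\label{lem:add}
Suppose that $L=K[T_1,\dots,T_s]/(F_1-b_1,\dots,F_s-b_s)$, with $b_i\in K$ and additive polynomials $F_i$. Then $L/K$ is Hopf--Galois. In particular, modular extensions are Hopf--Galois.
\end{lem}
\begin{proof}
The scheme $X$ is a non-empty fibre of the homomorphism $(F_1,\dots,F_s):\Ga^s\to\Ga^s$. It is therefore a torsor under the kernel.
\end{proof}

\subsection{Pickert presentations}

The structure theorem of Pickert \cite{Pi49} (see \cite[Thm.~1]{Ra71} and \cite[\S\S 4--5]{RS19}) states the following. There are integers $e_1\ge\dots\ge e_r\ge 1$ such that, with $q_i=p^{e_i}$, the $S$-algebra $L$ has generators $x_1,\dots,x_r$ and defining relations
\begin{equation}\label{pick}
x_i^{q_i}=\sum\nolimits_\alpha a_{i\alpha}\, x^{q_i\alpha}, \qquad a_{i\alpha}\in S, \quad i=1,\dots,r .
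\end{equation}
Here $x^{q_i\alpha}=\prod_{j<i}x_j^{q_i\alpha_j}$, and the sum is over the multi-indices with $0\le\alpha_j<p^{e_j-e_i}$. The $i$-th relation thus has $p^{m_i}$ coefficients, where
\begin{equation}\label{mi}
m_i=\sum\nolimits_{j<i}(e_j-e_i) .
\end{equation}

The local factor of $\Lambda$ at $\iota$ is $\Lambda_0=k\ot_S L$, with $S$ embedded in $k$ by $\iota$. The elements $t_i=x_i-\sum_\alpha \iota(a_{i\alpha})^{1/q_i}x^\alpha$ generate it and satisfy $t_i^{q_i}=0$. By a count of dimensions,
\begin{equation}\label{trunc}
\Lambda_0=k[t_1,\dots,t_r]/(t_1^{q_1},\dots,t_r^{q_r}) .
\end{equation}
Taking the subalgebra of $p^s$-th powers gives
\begin{equation}\label{degs}
[SL^{p^s}:S]=\prod\nolimits_i p^{\max(e_i-s,\,0)} .
\end{equation}
Hence $\be=(e_1,\dots,e_r)$ does not depend on the presentation \eqref{pick}. As in \cite{RS19}, we call $(n,\be)$ the \emph{type} of $L/K$. Separable extensions are those with $r=0$.

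\section{The differential rank}\label{s3}

We first measure how much the coefficients in \eqref{pick} vary under derivations of $K$. We then show that for a torsor they can vary only a little.

\subsection{Modules of imperfection}

For a commutative $K$-algebra $A$, let $\Omega_A$ be the module of absolute K\"ahler differentials, that is, differentials over $\IF_p$. The \emph{module of imperfection} of $A$ (see \cite[\S 20.6]{EGA}) is
$$
\Upsilon_A=\ker\,(A\ot\Omega_K\to\Omega_A).
$$
A map of $K$-algebras $A\to B$ sends $\Upsilon_A$ into $\Upsilon_B$. Since $S/K$ is separable, we have $\Omega_S=S\ot\Omega_K$. We can therefore attach to \eqref{pick} the elements
\begin{equation}\label{omega}
\omega_i=\sum\nolimits_\alpha x^{q_i\alpha}\, da_{i\alpha}\in L\ot\Omega_K .
\end{equation}

\begin{lem}\label{lem:ups}
\textup{(1)} The $L$-module $\Upsilon_L$ is generated by $\omega_1,\dots,\omega_r$.

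\textup{(2)} For commutative $K$-algebras $A$ and $B$, the module $\Upsilon_{A\ot B}$ is the sum of $B\ot\Upsilon_A$ and $A\ot\Upsilon_B$ inside $A\ot B\ot\Omega_K$.
\end{lem}
\begin{proof}
(1) The generators enter \eqref{pick} only through $p$-th powers. Hence $\Omega_L$ is the direct sum of $(L\ot\Omega_K)/(\omega_1,\dots,\omega_r)$ and the free module on $dx_1,\dots,dx_r$.

(2) A derivation of $A\ot B$ is a pair of derivations of $A$ and $B$ which agree on $K$. Hence $\Omega_{A\ot B}$ is the pushout of the two maps from $A\ot B\ot\Omega_K$ to $B\ot\Omega_A$ and to $A\ot\Omega_B$. The kernel of the map from the common source to a pushout is the sum of the two kernels. As $K$ is a field, these kernels are $B\ot\Upsilon_A$ and $A\ot\Upsilon_B$.
\end{proof}

\begin{rem}\label{rem:field}
Suppose we start from arbitrary coefficients $a_{i\alpha}\in S$ and define an algebra by \eqref{pick}. If the $\omega_i$ are non-zero and involve pairwise disjoint parts of a basis of $\Omega_K$, this algebra is a field. Indeed, assume that the algebra $L'$ defined by the first $i-1$ relations is a field. By Lemma \ref{lem:ups}(1) we have $\omega_i\notin\Upsilon_{L'}$. So the right hand side of the $i$-th relation has non-zero differential in $\Omega_{L'}$. It is then not a $p$-th power in $L'$, and the $i$-th relation is irreducible.
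\end{rem}

\begin{defi}
The \textup{differential rank} $\rho(L/K)$ is the least dimension of a subspace $W\subseteq\Omega_K$ such that $\Upsilon_L\subseteq L\ot W$.
\end{defi}

Expand the $\omega_i$ in a $K$-basis of $L$. By Lemma \ref{lem:ups}(1), the smallest such $W$ is the span of their components in $\Omega_K$. If $n=1$, it is the span of the $da_{i\alpha}$.

Now take $D\in\Hom_K(\Omega_K,k)$, that is, a derivation $K\to k$. Applying $D$ to the factor $\Omega_K$ in $\omega_i$ gives an element $\theta_i(D)\in\Lambda=k\ot L$. The kernel of the $k$-linear map
\begin{equation}\label{theta}
\theta:\Hom_K(\Omega_K,k)\to\Lambda^r, \qquad D\mapsto(\theta_1(D),\dots,\theta_r(D)),
\end{equation}
is the annihilator of the smallest $W$. Thus $\rho(L/K)$ is the rank of $\theta$, which is a concrete form of the Kodaira--Spencer map of $X$.

\subsection{The rank of a Hopf--Galois extension}

The main result of this section is the following bound.

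\begin{thm}\label{thm:bound}
Let $L/K$ be a Hopf--Galois extension of type $(n,\be)$. Then
$$
\rho(L/K)\ \le\ \sum_{i=1}^r\big(1+\lfloor\log_2 n\rfloor+m_i\big).
$$
\end{thm}

Two lemmas prepare the proof. The first one produces subgroups from derivations.

\begin{lem}\label{lem:biideal}
Let $L/K$ be Hopf--Galois, and let $D$ be such that $\varepsilon(\theta_i(D))=0$ for all $i$. Then the ideal $J=(\theta_1(D),\dots,\theta_r(D))$ is a bi-ideal of the Hopf algebra $\Lambda$.
\end{lem}
\begin{proof}
For a commutative $K$-algebra $A$, let $J(A)\subseteq k\ot A$ be the ideal generated by the image of $\Upsilon_A$ under $D$. These ideals are preserved by algebra maps, and $J(L)=J$ by Lemma \ref{lem:ups}(1). We apply this to the algebra map $\mu$ in \eqref{mu} and use Lemma \ref{lem:ups}(2). With tensor products over $k$, we get
$$
\mu(J)\subseteq J\ot\Lambda\ot\Lambda+\Lambda\ot J\ot\Lambda+\Lambda\ot\Lambda\ot J .
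$$
By hypothesis $\varepsilon(J)=0$. Then \eqref{copro} gives $\Delta(J)\subseteq J\ot\Lambda+\Lambda\ot J$.
\end{proof}

The second one is a leading term argument, of the kind familiar from the structure theory of infinitesimal groups \cite[\S 14.4]{Wa79}.

\begin{lem}\label{lem:lead}
Let $\Lambda_0$ be the algebra \eqref{trunc}, with any bialgebra structure, and let $I\ne0$ be a bi-ideal. In every set of generators of $I$ there is an element in which some monomial $t_j^{p^s}$, with $0\le s<e_j$, has a non-zero coefficient.
\end{lem}
\begin{proof}
In this proof tensor products are over $k$. The kernel of the counit is $\fm=(t_1,\dots,t_r)$. Let $N\ge1$ be the largest integer with $I\subseteq\fm^N$. One of the generators, say $F$, has a non-zero homogeneous part $F_N$ of degree $N$.

We have $\Delta(F)\in I\ot\Lambda_0+\Lambda_0\ot I$. Projecting both factors onto $\fm$ gives
$$
\Delta(F)-F\ot1-1\ot F\in I\ot\fm+\fm\ot I .
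$$
The right hand side has no terms of total degree $N$. Since $\Delta(t_j)\equiv t_j\ot1+1\ot t_j$ modulo $\fm\ot\fm$, it follows that
$$
F_N(t\ot1+1\ot t)=F_N\ot1+1\ot F_N .
$$
Distinct monomials of $F_N$ contribute distinct terms to the left hand side. So if $t^\alpha$ occurs in $F_N$, then $\prod_j\binom{\alpha_j}{\beta_j}=0$ in $k$ for all $\beta\le\alpha$ other than $0$ and $\alpha$. By Lucas' theorem, $t^\alpha$ is of the form $t_j^{p^s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The group $G(k)$ has order $n$, so it has generators $g_1,\dots,g_\gamma$ with $\gamma\le\lfloor\log_2 n\rfloor$. For each $i$ we impose the following linear conditions on $\theta_i(D)$:
\begin{itemize}
\item[(a)] it vanishes at the $1+\gamma$ points $\iota,\iota g_1,\dots,\iota g_\gamma$;
\item[(b)] in its image in $\Lambda_0$, the coefficient of $t_j^{p^s}$ is zero whenever $e_i\le s<e_j$.
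\end{itemize}
By \eqref{mi} there are $m_i$ conditions in (b). Since $\rho(L/K)$ is the rank of \eqref{theta}, it suffices to show that all these conditions together force $\theta(D)=0$.

By (a) and Lemma \ref{lem:biideal}, the $\theta_i(D)$ generate a bi-ideal $J$. It defines a closed subscheme $G'\subseteq G_k$ which contains the identity and is stable under multiplication. By (a) again, $G'$ contains every $g_l$. Hence $G'(k)=G(k)$.

Next, $\Lambda_0$ is the coordinate Hopf algebra of the identity component $G^0_k$, and the image of $J$ in $\Lambda_0$ is a bi-ideal. By \eqref{omega}, the image of $\theta_i(D)$ is a linear combination of $q_i$-th powers. It therefore contains no monomial $t_j^{p^s}$ with $s<e_i$. By (b) it contains none with $s\ge e_i$ either. By Lemma \ref{lem:lead} the image of $J$ is zero, that is $G^0_k\subseteq G'$.

The scheme $G_k$ is the disjoint union of translates $gG^0_k$ with $g\in G(k)$. Thus $G'=G_k$ and $J=0$.
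\end{proof}

\subsection{Purely inseparable examples}

Recall that elements of $K$ are $p$-independent when their differentials are linearly independent in $\Omega_K$. In the examples below $n=1$, and the displayed coefficients are $p$-independent elements of $K$. By Remark \ref{rem:field}, the relations define fields.

\begin{exa}\label{exa:add}
For any $\be$, consider the relations
$$
x_i^{q_i}=b_i+\sum_{j<i}\ \sum_{e_i\le s<e_j}c_{ijs}\,x_j^{p^s} .
$$
This extension is Hopf--Galois by Lemma \ref{lem:add}, and its rank is $\sum_i(1+m_i)$. So the bound of Theorem \ref{thm:bound} is attained for every purely inseparable type.

For $\be=(2,1)$ the relations are $x^{p^2}=a$ and $y^p=b+c\,x^p$. This is Sweedler's non-modular extension \cite[Ex.~1.1]{Sw68}. Its rank is $3$, whereas a modular extension has rank $r$.
\end{exa}

\begin{exa}\label{exa:p3}
Let $p$ be odd, and add one term to Sweedler's extension:
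$$
x^{p^2}=a, \qquad y^p=b_0+b_1x^p+b_2x^{2p} .
$$
The type is still $(1,(2,1))$, so the bound is $3$. The rank is $4$. Hence this extension of degree $p^3$ has no Hopf--Galois structure.

For $p=2$ the same conclusion holds for the extension of degree $16$ given by
$$
x^8=a, \qquad y^2=b_0+b_1x^2+b_2x^4+b_3x^6 .
$$
Here the bound is $4$ and the rank is $5$. Separable extensions of $K$ preserve $p$-independence, so neither example becomes Hopf--Galois after a separable change of ground field.
\end{exa}

\section{Types of extensions}\label{s4}

We now compare the bound with the rank of a general extension. This gives the complete list of types which force a Hopf--Galois structure.

\begin{thm}\label{thm:types}
Fix a prime $p$ and a type $(n,\be)$. All field extensions of characteristic $p$ and type $(n,\be)$ are Hopf--Galois if and only if one of the following holds:
\begin{itemize}
\item[(1)] $r=0$ and $n\le4$;
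\item[(2)] $r\ge1$, $n\le2$ and $e_1=\dots=e_r$;
\item[(3)] $r\ge2$, $n=1$, $p=2$ and $e_1-1=e_2=\dots=e_r$.
\end{itemize}
For every other type with $r\ge1$ there is an extension which is not Hopf--Galois, although $S/K$ is Galois and cyclic.
\end{thm}

The case $r=0$ is due to Greither and Pareigis (see Appendix \ref{app}). For $r\ge1$ the two implications are proved in the next two lemmas.

\begin{lem}\label{lem:generic}
Let $r\ge1$, and suppose that $(n,\be)$ satisfies neither \textup{(2)} nor \textup{(3)}. Then there is an extension of type $(n,\be)$, with $S/K$ cyclic, which is not Hopf--Galois.
\end{lem}
\begin{proof}
Let $w_1,\dots,w_n$ be a basis of $\IF_{p^n}$ over $\IF_p$. Take indeterminates $a_{i\alpha l}$, with $(i,\alpha)$ as in \eqref{pick} and $1\le l\le n$. Put
$$
K=\IF_p(a_{i\alpha l}), \qquad S=\IF_{p^n}(a_{i\alpha l}), \qquad a_{i\alpha}=\sum\nolimits_l w_l\,a_{i\alpha l},
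$$
and define $L$ by \eqref{pick}. Then $\omega_i=\sum_{\alpha,l}w_l\,x^{q_i\alpha}\,da_{i\alpha l}$. By Remark \ref{rem:field}, $L$ is a field, and it has type $(n,\be)$. For fixed $i$ the elements $w_l\,x^{q_i\alpha}$ are linearly independent over $K$. Hence $\rho(L/K)=\sum_i n\,p^{m_i}$.

For each $i$ we have
$$
n\,p^{m_i}\ \ge\ n(1+m_i)\ \ge\ n+m_i\ \ge\ 1+\lfloor\log_2n\rfloor+m_i .
$$
If $L/K$ is Hopf--Galois, Theorem \ref{thm:bound} forces equality throughout, for all $i$. The last equality gives $n\le2$. If $m_r=0$, all the exponents are equal and (2) holds. If $m_r>0$, the middle equality gives $n=1$, and the first gives $p=2$ and $m_r=1$. By \eqref{mi} this is (3).
\end{proof}

\begin{lem}
Every extension whose type satisfies \textup{(2)} or \textup{(3)} is Hopf--Galois.
\end{lem}
\begin{proof}
Write $q=q_r$. In case (3) the relations \eqref{pick} are $x_1^{2q}=a$ and $x_i^q=b_i+c_ix_1^q$ for $i\ge2$, with coefficients in $K$. In case (2) with $n=1$ they are $x_i^q=b_i$. In both cases Lemma \ref{lem:add} applies.

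It remains to treat case (2) with $n=2$. Writing $S=K(w)$, the relations are $x_i^q=b_i+c_iw$, with $b_i,c_i\in K$. If $p=2$ we can choose $w$ with $w^2+w\in K$, and Lemma \ref{lem:add} applies again.

If $p$ is odd, we choose $w$ with $w^2\in K$. Let $G$ be the group scheme of transformations
$$
(w,x_1,\dots,x_r)\mapsto(\zeta w,\ \zeta x_1+s_1,\dots,\zeta x_r+s_r), \qquad \zeta^2=1, \quad s_i^q=(1-\zeta)\,b_i .
$$
Since $\zeta^q=\zeta$, these are closed under composition and inversion. They preserve the relations, because
$$
(\zeta x_i+s_i)^q=\zeta(b_i+c_iw)+(1-\zeta)b_i=b_i+c_i\,\zeta w .
$$
Let $(w,x)$ and $(w',x')$ be two points of $X$ with values in a $K$-algebra. The only candidate for carrying the first to the second is $\zeta=w'/w$, $s_i=x_i'-\zeta x_i$. It does satisfy $\zeta^2=1$ and $s_i^q=(1-\zeta)b_i$. Thus $X$ is a $G$-torsor.
\end{proof}

This completes the proof of Theorem \ref{thm:types}. Recalling that $[L:K]=n\,q_1\cdots q_r$, we read off the smallest counterexamples.

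\begin{cor}
The least degree of an inseparable extension of characteristic $p$ with no Hopf--Galois structure is $3p$. For purely inseparable extensions the least degree is $p^3$ if $p$ is odd, and $16$ if $p=2$.
\end{cor}

The first value is attained by the type $(3,(1))$ in Lemma \ref{lem:generic}, and the other two by Example \ref{exa:p3}.

\section{Ground fields}\label{s5}

In this section the field $K$ is fixed and the type is allowed to vary. Let $\nu=\dim_K\Omega_K$ be the degree of imperfection of $K$, possibly infinite, so that $[K:K^p]=p^\nu$. It is unchanged by finite extensions of $K$.

\begin{thm}\label{thm:fields}
For a field $K$ of characteristic $p$ the following are equivalent:
\begin{itemize}
\item[(1)] every finite normal extension of $K$ is Hopf--Galois;
\item[(2)] every finite purely inseparable extension of $K$ is Hopf--Galois;
\item[(3)] $\nu\le2$.
\end{itemize}
\end{thm}

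A finite normal extension is the tensor product of a Galois extension and a purely inseparable one, and a product of torsors is a torsor. So (1) and (2) are equivalent. Their equivalence with (3) follows from Lemma \ref{lem:two} and Proposition \ref{prop:three} below.

\subsection{Degree of imperfection at most two}

The next fact belongs to the known structure theory of modular extensions. We include the short proof.

\begin{lem}\label{lem:two}
If $\nu\le2$, every finite purely inseparable extension $L/K$ is modular, and hence Hopf--Galois.
\end{lem}
\begin{proof}
By \eqref{degs} we have $p^r=[L:KL^p]\le[L:L^p]=p^\nu$. Simple extensions are modular, so we may assume $r=\nu=2$. By \eqref{degs} again,
$$
[L:KL^{q_2}]=q_2^2=[L:L^{q_2}],
$$
and so $K\subseteq L^{q_2}$. The element $a=x_1^{q_1}\in K$ is not a $p$-th power in $K$. Complete it to a $p$-basis $\{a,b\}$ of $K$. Then $L$ contains the modular extension $K(a^{1/q_1})\ot K(b^{1/q_2})$, which has the same degree as $L$.
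\end{proof}

\subsection{Degree of imperfection at least three}

When $\nu=3$ the differential rank is at most $3$, which is too small for Theorem \ref{thm:bound} to be of use for purely inseparable extensions. We imitate additional coefficients by high powers of a single element, and we move that element to high order.

Set $(h,N)=(2,p)$ if $p$ is odd, and $(h,N)=(3,4)$ if $p=2$. Thus $h$ is invertible in $K$, and $N$ is a power of $p$ larger than $h$. Choose a power $\ell$ of $p$ with $\ell>h+1$, and put $q=\ell^h$.

\begin{prop}\label{prop:three}
Let $a,b,c\in K$ be $p$-independent. Put $c_j=c^{\ell^{j-1}}$ and $f(T)=b+\sum_{j=1}^hc_jT^j$. Then the purely inseparable extension
$$
L=K(x,y), \qquad x^{qN}=a, \qquad y^q=f(x^q),
$$
is not Hopf--Galois.
\end{prop}
\begin{proof}
Suppose that it is, and let $\mu$ be the map \eqref{mu}. Put $z=x^q$ and $w=y^q=f(z)$. Then $L^q=K^q(z,w)$, and
$$
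M:=KL^q=K(z)\simeq K[T]/(T^N-a).
$$
Since $\mu(l^q)=(l^{[1]})^q\ot(l^{[2]})^q\ot(l^{[3]})^q$, the map $\mu$ sends $M$ into $M\ot M\ot M$.

\emph{Step 1: a coproduct which involves only $q$-th powers.} Consider the $L$-algebra $A=L\ot_{K^q}L^q$, with the augmentation $\varepsilon_A:A\to L$ given by multiplication. The map $l\mapsto l^q$ is an isomorphism of $L/K$ onto $L^q/K^q$. So there is a well defined $L$-algebra map
$$
\Delta_A:A\to A\ot_LA, \qquad \Delta_A(1\ot l^q)=(l^{[2]})^q\cdot\big(1\ot(l^{[1]})^q\big)\ot_L\big(1\ot(l^{[3]})^q\big).
$$
By \eqref{malcev}, $\varepsilon_A$ is a counit for $\Delta_A$. The kernel of $\varepsilon_A$ is spanned over $L$ by the monomials of positive degree in
$$
\xi=1\ot z-z\ot1, \qquad \eta=1\ot w-w\ot1 .
$$
Write $\xi,\eta$ and $\xi',\eta'$ for the copies of these elements in the two factors of $A\ot_LA$. Then
\begin{equation}\label{E12}
\Delta_A(\xi)=\xi+\xi'+E_1(\xi,\eta;\xi',\eta'), \qquad \Delta_A(\eta)=\eta+\eta'+E_2(\xi,\eta;\xi',\eta') .
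\end{equation}
Here $E_1,E_2$ are polynomials over $L$, each of whose monomials has positive degree both in $(\xi,\eta)$ and in $(\xi',\eta')$.

\emph{Step 2: moving the coefficients.} Let $R=L[t]/(t^q)$. Complete $a,b,c$ to a $p$-basis of $K$. As a $K^q$-algebra, $K$ is generated by this basis, and the only relations are those prescribing the $q$-th powers of its elements. Since $t^q=0$, there is a ring map $\sigma:K\to R$ with
$$
\sigma(c)=c+t, \qquad \sigma(b)=b-\sum\nolimits_{j=1}^h t^{\ell^{j-1}}z^j,
$$
which is the inclusion on $K^q$ and on the other elements of the $p$-basis. In particular $\sigma(a)=a$ and $\sigma(c_j)=c_j+t^{\ell^{j-1}}$.

Let $f^\sigma$ be obtained by applying $\sigma$ to the coefficients of $f$. The choice of $\sigma(b)$ gives $f^\sigma(z)=w$. Therefore
\begin{equation}\label{phi}
\varphi(T):=f^\sigma(z+T)-w=\sum_{j=1}^h\varphi_jT^j, \qquad \varphi_j=\sum_{i=j}^h\binom ij z^{i-j}\big(c_i+t^{\ell^{i-1}}\big).
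\end{equation}

\emph{Step 3: a functional equation.} Let $R'=R[u,u']/(u^N,u'^N)$, regarded as a $K$-algebra through $\sigma$. For $v\in\{0,u,u'\}$ we have $(z+v)^N=\sigma(a)$. So $\sigma$ extends to a ring map $s_v:M\to R'$ with
$$
s_v(z)=z+v, \qquad s_v(w)=w+\varphi(v).
$$
On $L^q=K^q(z,w)$ the map $s_0$ is the inclusion $L^q\subseteq L\subseteq R'$. The restrictions of $s_u$ and $s_{u'}$ to $L^q$ are $K^q$-linear. They therefore extend to $L$-algebra maps $A\to R'$, which send $(\xi,\eta)$ to $(u,\varphi(u))$ and to $(u',\varphi(u'))$ respectively.

Now consider the ring map
$$
s:M\to R', \qquad s(l)=s_u(l^{[1]})\,s_0(l^{[2]})\,s_{u'}(l^{[3]}),
$$
where $\mu(l)$ is written in $M\ot M\ot M$. It extends $\sigma$. Hence $s(w)=f^\sigma(s(z))$, that is $s(w)-w=\varphi(s(z)-z)$. On the other hand, on $L^q$ the map $s$ is $\Delta_A$ followed by the two maps $A\to R'$ above. With \eqref{E12} we obtain
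\begin{equation}\label{fe}
\varphi(u)+\varphi(u')+E_2=\varphi(u+u'+E_1),
\end{equation}
where $E_1$ and $E_2$ are evaluated at $(u,\varphi(u);u',\varphi(u'))$.

\emph{Step 4: comparing coefficients.} The monomial $u^{h-1}u'$ belongs to the standard $R$-basis of $R'$. We take its coefficient in \eqref{fe}.

In $E_1$ and $E_2$ each factor $\varphi_j$ comes with a factor $u^j$ or $u'^j$. So the coefficient on the left is a polynomial over $L$ in $\varphi_1,\dots,\varphi_{h-1}$, of degree at most $h$. On the right, a term $\varphi_j(u+u'+E_1)^j$ with $j<h$ contributes $\varphi_j$ times such a polynomial. Since $E_1$ has order at least two in $u,u'$, the term with $j=h$ contributes exactly $h\varphi_h$. Thus
\begin{equation}\label{rel}
h\,\varphi_h=E(\varphi_1,\dots,\varphi_{h-1}) \quad\text{in } R,
\end{equation}
for a polynomial $E$ over $L$ of degree at most $h+1$.

By \eqref{phi}, the $\varphi_j$ are obtained from $t,t^\ell,\dots,t^{\ell^{h-1}}$ by an invertible affine substitution over $L$. Since $h\neq0$ in $L$, relation \eqref{rel} becomes
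$$
Q(t,t^\ell,\dots,t^{\ell^{h-1}})=0 \quad\text{in } L[t]/(t^q),
$$
for a non-zero polynomial $Q$ over $L$ of degree at most $h+1<\ell$. But distinct monomials of $Q$ give distinct powers of $t$, all with exponent smaller than $\ell^h=q$. This is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:fields}.

\begin{exa}
For $p\ge5$ one can take $\ell=p$. The extension of $\IF_p(a,b,c)$ given by
$$
x^{p^3}=a, \qquad y^{p^2}=b+c\,x^{p^2}+c^p\,x^{2p^2}
$$
then has no Hopf--Galois structure. If the last term is dropped, it has one by Lemma \ref{lem:add}.
\end{exa}

\begin{rem}
The function field of a variety $Y$ over a perfect field has $\nu=\dim Y$. So all finite purely inseparable covers of $Y$ are generically torsors, under finite group schemes over the function field, if and only if $\dim Y\le2$.
\end{rem}

\subsection{Extensions which are not normal}

Finally, we ask when the Hopf--Galois property is decided by the separable part $S/K$, and hence by the criterion of Greither and Pareigis. Here the threshold is one step lower.

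\begin{prop}\label{prop:mixed}
\textup{(1)} If $\nu\le1$, then $L/K$ is Hopf--Galois if and only if $S/K$ is.

\textup{(2)} If $\nu\ge2$, every separable extension $S/K$ of degree $n\ge4$ prime to $p$ has a purely inseparable extension $L$ of degree $p$ such that $L/K$ is not Hopf--Galois.
\end{prop}
\begin{proof}
(1) The functor $\pi_0$ of connected components commutes with products \cite[\S 6.5]{Wa79}. So if $X$ is a $G$-torsor, then $\Spec S=\pi_0(X)$ is a $\pi_0(G)$-torsor. For the converse we may assume $\nu=1$. Let $\{a\}$ be a $p$-basis of $K$, and so of $S$. With $q=[L:S]$ we have $L=S^{1/q}=S\ot K(a^{1/q})$, and $X$ is a product of two torsors.

(2) Let $b,c\in K$ be $p$-independent. For $w\in S$ put $\beta=b+c\,w^p$. Then $\omega=d\beta=db+w^p\,dc$ is non-zero, so $L=S(x)$ with $x^p=\beta$ is a field. Each of the $n$ points $P\in X(k)$ gives a vector
$$
\omega(P)=db+P(w)^p\,dc\in k\ot\Omega_K ,
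$$
and these vectors lie in one plane. Since $K$ is infinite and $S/K$ is separable, the $n$-tuples of conjugates of elements of $S$ are Zariski dense in $k^n$. We can therefore choose $w$ so that the lines $k\,\omega(P)$ are distinct, and so that the cross-ratio of some four of them is not a cross-ratio of four $n$-th roots of unity.

Suppose that $X$ is a $G$-torsor. Write $\mu(x)=U(x\ot1\ot1,\,1\ot x\ot1,\,1\ot1\ot x)$, where $U$ is a polynomial over $S\ot S\ot S$. Take $P_1,P_2\in X(k)$ and $g\in G(k)$, and put $P_3=P_2g$ and $P_4=P_1g=\mu(P_1,P_2,P_3)$. Let $U_i\in k$ be the value at $(P_1,P_2,P_3)$ of the $i$-th partial derivative of $U$. Now $\mu(\beta)=\mu(x)^p$ is a polynomial in the three copies of $\beta$, whose coefficients are the $p$-th powers of those of $U$. Differentiating in $S\ot S\ot S$ gives
\begin{equation}\label{omegas}
\omega(P_4)=U_1^p\,\omega(P_1)+U_2^p\,\omega(P_2)+U_3^p\,\omega(P_3).
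\end{equation}

The tangent spaces of $X_k$ are one-dimensional, with coordinate $dx$. Let $\xi$ span the Lie algebra of $G_k$, and write $g^{-1}\xi g=\psi(g)\,\xi$. Then $\psi$ is a character of $G(k)$, so its values are $n$-th roots of unity. Let $v(P)\ne0$ be the coordinate of the tangent vector $P\xi$. Moving each argument of \eqref{mupts} in turn by $\xi$, we find
$$
U_1\,v(P_1)=\psi(g)\,v(P_4), \qquad U_2\,v(P_2)=-\psi(g)\,v(P_4), \qquad U_3\,v(P_3)=v(P_4).
$$
In terms of $\widetilde\omega(P)=v(P)^{-p}\,\omega(P)$, equation \eqref{omegas} then reads
$$
\widetilde\omega(P_1g)-\widetilde\omega(P_2g)=\psi(g)^p\big(\widetilde\omega(P_1)-\widetilde\omega(P_2)\big).
$$
Since $n$ is prime to $p$, we can average over $P_2$. With $\omega_0$ the mean of the vectors $\widetilde\omega(P)$, this gives
$$
\widetilde\omega(P_1g)=\omega_0+\psi(g)^p\big(\widetilde\omega(P_1)-\omega_0\big) .
$$
As $g$ varies, these vectors span all of the $n$ distinct lines. So $\omega_0$ and $\widetilde\omega(P_1)-\omega_0$ are linearly independent. In this basis the slopes of the lines are $n$-th roots of unity, which contradicts the choice of $w$.
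\end{proof}

\appendix
\section{The separable case}\label{app}

We recall the classical criterion behind part (1) of Theorem \ref{thm:types}. Let $L/K$ be separable of degree $n$. The Galois group $\Gamma$ of its normal closure acts transitively on the $n$ embeddings of $L$ into $k$, and so it is a subgroup of the symmetric group $\mathfrak{S}_n$. By \cite[Thm.~2.1]{GP87}, the extension $L/K$ is Hopf--Galois if and only if $\Gamma$ normalises a subgroup of $\mathfrak{S}_n$ which acts simply transitively.

For $n\le4$ the group $\mathfrak{S}_n$ has a simply transitive normal subgroup: it is cyclic for $n\le3$, and it is the Klein group for $n=4$. Every separable extension of degree at most four is then Hopf--Galois. For $n\ge5$ the only non-trivial normal subgroups of $\mathfrak{S}_n$ are itself and the alternating group, and neither is simply transitive. Thus an extension with $\Gamma=\mathfrak{S}_n$ is not Hopf--Galois. Such extensions exist in every characteristic, for instance the one generated by a root of the generic polynomial of degree $n$.

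\end{document}
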